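\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\eL}{\epsilon_{L}}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\Li}{\mathrm{Li}_{2}}

\begin{document}

\title{\bf Three-loop critical exponents for $m$-axial Lifshitz points without the orthogonal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it We extend by one order the $\eL$-expansion of the anisotropic Lifshitz exponents $\eta_{L2}$, $\eta_{L4}$, $\theta$ and $\beta_{q}$, making no approximation in the Feynman integrals. Their $O(\eL^{3})$ terms are expressed through convergent integrals for all $0<m<8$ and any number $N$ of components. We evaluate these terms in closed form for all four exponents at $m=2$, and for the first three at $m=6$. They contain the dilogarithm $\Li(1/3)$ and, unlike those of the orthogonal approximation, depend on $m$. For the isotropic behavior we also obtain $\nu_{L4}$ and the correction-to-scaling exponent to $O(\eL^{3})$.}
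\end{abstract}

\maketitle

\section{Introduction}

At a Lifshitz point a disordered, a uniformly ordered and a modulated phase meet \cite{HLS}. Its field theory is a $\lambda\phi^{4}$ model whose inverse propagator is quartic in $m$ momentum components and quadratic in the other $d-m$. The behavior is called anisotropic if $m<d$ and isotropic if $m=d$. In the first case the exponents can be expanded in $\eL=4+\frac{m}{2}-d$. The free propagator in position space is then not a simple power, and this has kept the expansion very short.

Carvalho and Leite \cite{CL} treated the problem with Callan-Symanzik equations and quoted $\eta_{L2}$ and $\eta_{L4}$ to $O(\eL^{3})$. Their anisotropic graphs were computed in the orthogonal approximation, which discards scalar products of loop momenta. It yields $m$-independent coefficients and $\eta_{L4}=2\eta_{L2}$, whereas the actual graphs violate both properties already at two loops. The $O(\eL^{2})$ terms were found for $m=2$ and $m=6$ by Sak and Grest \cite{SG} and by Mergulh\~ao and Carneiro \cite{MC}. Diehl and Shpot \cite{DS,SD} obtained them for general $m$ as integrals, which they solved analytically in those two cases. To our knowledge this is still the highest order known without approximation. The $O(1/N)$ parts of $\eta_{L2}$ and $\eta_{L4}$ are available as integrals in arbitrary dimension \cite{SPD}. These implicitly contain the $\eL^{3}/N$ terms, but were expanded only to $\eL^{2}/N$ \cite{SPD,SDP}.

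Our main purpose is to obtain the complete $O(\eL^{3})$ terms of the anisotropic exponents fixed by the two-point function. These are $\eta_{L2}$, $\eta_{L4}$, the anisotropy exponent $\theta$ and the wave-vector exponent $\beta_{q}$. We work in position space, as proposed in Refs.~\cite{DS,SD}. The additional step is a subtraction that splits the three-loop graph into a multiple of the two-loop graph and a remainder convergent at $\eL=0$. For $m=2$ and $m=6$ the remainder reduces to one-dimensional integrals that we can solve.

More is known in the isotropic case, where $\eL=8-d$. There $\eta_{L4}$ was given to $O(\eL^{3})$ in Refs.~\cite{CL,GS}, and Fraser-Taliente \cite{FT} has recently reached $O(\eL^{4})$ by way of the long-range model, whose three-loop renormalization is known \cite{BGH}. For $\nu_{L4}$ and the correction-to-scaling exponent $\omega$ we have found only two-loop series in print \cite{DSiso,GS,KS}. We supply their next terms as a secondary result.

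Section II fixes the normalization and quotes the two-loop input. The three-loop Wilson functions are derived in Sec.~III. Sections IV and V give the anisotropic and isotropic exponents, which we discuss in Sec.~VI. The integrals for $m=2$, for $m=6$ and for the isotropic case are solved in Appendixes A, B and C, respectively.

\section{Normalization of the massless theories}

The bare Lagrangian density of the $N$-component field is
\begin{equation}
\mathcal{L}=\frac{\sigma_{0}}{2}|\nabla_{m}^{2}\phi_{0}|^{2}+\frac12|\nabla_{(d-m)}\phi_{0}|^{2}
+\frac{\delta_{0}}{2}|\nabla_{m}\phi_{0}|^{2}+\frac{\tau_{0}}{2}\phi_{0}^{2}+\frac{\lambda_{0}}{4!}(\phi_{0}^{2})^{2}.
\end{equation}
We use dimensional regularization and minimal subtraction at the Lifshitz point, and treat $\delta_{0}$ and $\tau_{0}$ as insertions.

Let $D=d-m$. We write $x=(r,z)$, where $r$ has $D$ components and $z$ has $m$, and call the conjugate momenta $(p,q)$. A unit vector in the $r$ subspace is denoted by $e$, and $\Omega_{D}=2\pi^{D/2}/\Gamma(D/2)$. Angular integrals in noninteger dimensions are defined by the usual continuation. The propagator $G(r,z)$ is the Fourier transform of $(p^{2}+q^{4}+\delta q^{2})^{-1}$, and is needed to first order in $\delta$. At $\delta=0$ it satisfies
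\begin{equation}\label{scal}
G(r,z)=|r|^{-2+\eL}\,G(e,z/\sqrt{|r|}),
\end{equation}
while $\partial_{\delta}G$ carries one more power of $|r|$. Both are smooth in $z$ for $r\neq0$. For large $z$ one has \cite{SD}
\begin{equation}\label{decay}
G(e,z)=O(|z|^{-4+2\eL}),\qquad \partial_{\delta}G(e,z)=O(|z|^{-2+2\eL}).
\end{equation}

With $\kappa$ a momentum scale, the renormalized quantities are defined as in Ref.~\cite{SD}:
\begin{equation}
\phi_{0}=Z_{\phi}^{1/2}\phi,\quad \sigma_{0}=Z_{\sigma}\sigma,\quad
\delta_{0}\sigma_{0}^{-1/2}=\kappa Z_{\delta}\delta,\quad
F\lambda_{0}\sigma_{0}^{-m/4}=\kappa^{\eL}Z_{u}u .
\end{equation}
We choose
\begin{equation}\label{F}
F=\Omega_{D}\int d^{m}z\,G^{2}(e,z)\Big|_{\delta=0}.
\end{equation}
This differs from the constant of Ref.~\cite{SD} by a factor $1+O(\eL)$, which does not affect minimally subtracted renormalization functions. The counterterms of $\delta q^{2}$, $p^{2}$ and $q^{4}$ are, respectively,
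\begin{equation}
Z_{1}=Z_{\phi}Z_{\delta}Z_{\sigma}^{1/2},\qquad Z_{2}=Z_{\phi},\qquad Z_{4}=Z_{\phi}Z_{\sigma}.
\end{equation}
Their Wilson functions are $\gamma_{a}=\kappa\partial_{\kappa}\ln Z_{a}$ at fixed bare parameters, with $a=1,2,4$. The fixed-point values $\gamma_{a}^{*}$ determine the exponents through \cite{SD}
\begin{equation}\label{rel}
\eta_{L2}=\gamma_{2}^{*},\quad
\theta=\frac12+\frac{\gamma_{4}^{*}-\gamma_{2}^{*}}{4},\quad
\eta_{L4}=\frac{\gamma_{4}^{*}}{\theta},\quad
\beta_{q}=\frac{\theta}{1+\gamma_{1}^{*}-\frac12(\gamma_{2}^{*}+\gamma_{4}^{*})}.
\end{equation}

The three counterterms are projected out by the moments
\begin{equation}\label{mom}
[h]_{a}=-\frac{\Omega_{D}}{F^{2}}\int d^{m}z\;\mathcal{P}_{a}\{G(e,z)\,h(z)\}\Big|_{\delta=0},
\end{equation}
\[
\mathcal{P}_{1}=-\frac{z^{2}}{2m}\,\partial_{\delta},\qquad
\mathcal{P}_{2}=-\frac{1}{2D},\qquad
\mathcal{P}_{4}=\frac{z^{4}}{8m(m+2)},
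\]
where $h$ may depend on $\delta$. We set $S_{a}(\eL)=[G^{2}(e,\cdot)]_{a}$, and write $S_{a}$ and $S_{a}'$ for its value and its derivative at $\eL=0$, at fixed $m$. In terms of the integrals of Ref.~\cite{SD},
\begin{equation}
S_{1}=-\frac{3j_{\rho}}{2m},\qquad S_{2}=\frac{j_{\phi}}{8-m},\qquad S_{4}=-\frac{j_{\sigma}}{8m(m+2)}.
\end{equation}

We shall need the two-loop beta function, Eq.~(59) of Ref.~\cite{SD}. In our notation it reads
\begin{subequations}\label{beta}
\begin{align}
\beta(u)&=-\eL u+\frac{N+8}{6}u^{2}-\frac{(N+8)^{2}}{72}\,R\,u^{3}+O(u^{4}),\\
R&=\frac{8(5N+22)J_{u}(m)-(N+2)[(8-m)S_{2}+mS_{4}]}{(N+8)^{2}}.
\end{align}
\end{subequations}
The single integral $J_{u}(m)$ is defined in Eqs.~(49) and (50) of that paper. Its special values are $J_{u}(0)=\frac12$, $J_{u}(2)=\ln\frac43$ and $J_{u}(6)=\frac56-3\ln\frac43$.

\section{The Wilson functions at three loops}

\subsection{Anisotropic}

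Tadpoles vanish, so only two graphs enter the two-point vertex part through three loops. In position space they are $I_{3}=G^{3}$ and $I_{5}=G\,(G^{2}*G^{2})$, where $*$ is the $d$-dimensional convolution. Set $\kappa=\sigma=1$ and use $Z_{u}=1+(N+8)u/(6\eL)+O(u^{2})$. The other renormalization functions are $1+O(u^{2})$, and therefore
\begin{align}\label{G2}
\Gamma_{R}^{(2)}={}&Z_{1}\delta q^{2}+Z_{2}p^{2}+Z_{4}q^{4}-\frac{N+2}{18}\,u^{2}\,\frac{I_{3}}{F^{2}}\nonumber\\
&+\frac{(N+2)(N+8)}{108}\,u^{3}\Bigl(\frac{I_{5}}{F^{3}}-\frac{2}{\eL}\frac{I_{3}}{F^{2}}\Bigr)+O(u^{4}).
\end{align}

To isolate the subdivergences of $I_{5}$ we define
\begin{equation}\label{Psi}
\Psi(z)=\int d^{D}y\,\Biggl\{\frac1F\int d^{m}w\,G^{2}(y,w)\,G^{2}(e-y,z-w)
-\frac{G^{2}(e,z)}{\Omega_{D}\,(|y|\,|e-y|)^{D-\eL}}\Biggr\}.
\end{equation}
The subtracted term can be integrated exactly. Its Laurent series has no constant term:
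\begin{equation}\label{chain}
\int\frac{d^{D}y}{\Omega_{D}\,(|y|\,|e-y|)^{D-\eL}}
=\frac{\Gamma^{2}(\frac{\eL}{2})\,\Gamma(\frac D2)\,\Gamma(\frac D2-\eL)}{2\,\Gamma(\eL)\,\Gamma^{2}(\frac{D-\eL}{2})}
=\frac{2}{\eL}+O(\eL).
\end{equation}
It follows that
\begin{equation}\label{split}
(G^{2}*G^{2})(e,z)=F\Bigl\{\Bigl[\frac{2}{\eL}+O(\eL)\Bigr]G^{2}(e,z)+\Psi(z)\Bigr\}.
\end{equation}

Let us check that the moments $[\Psi]_{a}$ converge at $\eL=0$. By Eq.~(\ref{decay}), the integrands fall off at least as $|z|^{-8}$ and $|w|^{-8}$ at fixed $y$. These integrations therefore converge for $m<8$, and we perform them first. The remaining integral could diverge only near $y=0$, near $y=e$ or at infinity.

As $y\to0$, Eqs.~(\ref{scal}) and (\ref{F}) show that $G^{2}(y,w)$ is $F|y|^{-D}/\Omega_{D}$ times a normalized peak in $w$, of width $|y|^{1/2}$ and with a $|w|^{-8}$ tail. The peak is integrated against a smooth bounded function. The two terms in Eq.~(\ref{Psi}) thus cancel up to $O(|y|^{-D+c})$ with $c>0$. When $\partial_{\delta}$ acts on $G^{2}(y,w)$, the result is $O(|y|^{1-D})+O(1)$ up to logarithms, which is also integrable. The point $y=e$ is equivalent by symmetry.

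At large $y$ both terms are $O(|y|^{-2D})$. A derivative $\partial_{\delta}$ acting on the convolution supplies a factor $|y|$, but the convolution is then weighted with $z^{2}G(e,z)=O(z^{-2})$. The result is $O(|y|^{1-2D-\min(1,m/2)})$ up to a logarithm, and is integrable because $D=4-\frac m2$. All these estimates hold with a power to spare, so $[\Psi]_{a}$ is regular near $\eL=0$.

By Eq.~(\ref{split}), the three-loop combination in Eq.~(\ref{G2}) is finite at $r\neq0$. The poles of its Fourier transform come only from $|r|<1$, and only from those Taylor terms of $e^{i(p\cdot r+q\cdot z)}$ that give a logarithmic radial integral. The angular averages of these terms are the $\mathcal{P}_{a}$. For a graph with $l$ loops the radial integral is $\int_{0}^{1}dr\,r^{l\eL-1}=1/(l\eL)$. Up to finite terms, the coefficient of the $a$th structure is then
\begin{subequations}
\begin{align}
\frac{I_{3}}{F^{2}}&\to-\frac{S_{a}(\eL)}{2\eL},\\
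\frac{I_{5}}{F^{3}}-\frac{2}{\eL}\frac{I_{3}}{F^{2}}&\to
-\frac{1}{3\eL}\Bigl(\frac{2S_{a}(\eL)}{\eL}+[\Psi]_{a}\Bigr)+\frac{S_{a}(\eL)}{\eL^{2}}
=\frac{S_{a}}{3\eL^{2}}+\frac{T_{a}}{3\eL},
\end{align}
\end{subequations}
where
\begin{equation}\label{T}
T_{a}=S_{a}'-[\Psi]_{a}\big|_{\eL=0}.
\end{equation}
Minimal subtraction gives
\begin{equation}\label{Z}
Z_{a}=1-\frac{N+2}{36}\frac{S_{a}}{\eL}u^{2}-\frac{(N+2)(N+8)}{324}\Bigl(\frac{S_{a}}{\eL^{2}}+\frac{T_{a}}{\eL}\Bigr)u^{3}+O(u^{4}).
\end{equation}
The poles cancel in $\gamma_{a}=\beta\,\partial_{u}\ln Z_{a}$, as they must, and we obtain
\begin{equation}\label{gam}
\gamma_{a}(u)=\frac{N+2}{18}\,u^{2}\Bigl[S_{a}+\frac{N+8}{6}\,T_{a}\,u\Bigr]+O(u^{4}).
\end{equation}

\subsection{Isotropic}

For $m=d$ we put $\sigma_{0}=1$ and $d=8-\eL=8-2\eb$. The coupling constant $g$ is normalized so that the one-loop bubble has the pole $1/\eb$. The preceding argument applies with the region $|x|<1$ in place of $|r|<1$. Now $G=|x|^{4-d}/[2(d-2)(d-4)\Omega_{d}]$ is a pure power, so the analogue of $\Psi$ vanishes. Hence $Z_{\phi}$ is given by Eq.~(\ref{Z}) with $u\to g$, $\eL\to\eb$ and
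\begin{equation}\label{Siso}
S(\eb)=-\frac{(d-2)(d-4)}{2d(d+2)},\qquad S=-\frac{3}{20},\qquad T=S'=\frac{23}{400}.
\end{equation}

\section{Anisotropic critical exponents}

The nontrivial zero of Eq.~(\ref{beta}) is $u^{*}=\frac{6\eL}{N+8}[1+\frac12R\eL+O(\eL^{2})]$. Inserting it into Eq.~(\ref{gam}), we find for $0<m<8$
\begin{equation}\label{main}
\gamma_{a}^{*}=\frac{2(N+2)}{(N+8)^{2}}\,\eL^{2}\,\bigl[S_{a}+(T_{a}+RS_{a})\,\eL\bigr]+O(\eL^{4}).
\end{equation}
With errors $O(\eL^{4})$, the relations (\ref{rel}) become
\begin{equation}\label{exps}
\eta_{L2}=\gamma_{2}^{*},\quad \eta_{L4}=2\gamma_{4}^{*},\quad
\theta=\frac12+\frac{\gamma_{4}^{*}-\gamma_{2}^{*}}{4},\quad
\beta_{q}=\frac12+\frac{\gamma_{4}^{*}-\gamma_{1}^{*}}{2}.
\end{equation}
Equations (\ref{T}), (\ref{main}) and (\ref{exps}) are our general result.

The ordinary critical point provides a check. At $m=0$ we have $\Psi=0$ and $S_{2}(\eL)=(D-2)/(2D)$, so that $S_{2}=\frac14$, $T_{2}=-\frac1{16}$ and $R=6(3N+14)/(N+8)^{2}$. This gives the standard three-loop value of $\eta$ \cite{KSF}, which the orthogonal approximation assigns to $\eta_{L2}$ for every $m$ \cite{CL}.

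To state the closed forms we abbreviate
\begin{equation}
\ell_{1}=\ln\tfrac43,\qquad \ell_{2}=\ln\tfrac32,\qquad L=\Li(\tfrac13),\qquad X=\frac{\pi^{2}}{12}+L .
\end{equation}
For the biaxial point, $m=2$ and $d=5-\eL$, the integrals of Appendix A yield
\begin{subequations}\label{m2}
\begin{align}
\eta_{L2}&=\frac{4(N+2)}{9(N+8)^{2}}\,\eL^{2}
\Bigl[1+\Bigl(R+\frac73-6\ell_{1}+\ell_{2}-\frac34X\Bigr)\eL\Bigr],\\
\eta_{L4}&=-\frac{8(N+2)}{27(N+8)^{2}}\,\eL^{2}
\Bigl[1+\Bigl(R-\frac{43}{4}-42\ell_{1}+73\ell_{2}-\frac{27}{4}X\Bigr)\eL\Bigr],\\
\beta_{q}&=\frac12+\frac{\eta_{L4}}{4}+\frac{2(N+2)}{3(N+8)^{2}}\,\eL^{2}
\Bigl[1+\Bigl(R-\frac32-6\ell_{1}+10\ell_{2}-\frac32X\Bigr)\eL\Bigr],
\end{align}
\end{subequations}
up to $O(\eL^{4})$, where
\begin{equation}
R=\frac{8(5N+22)\ell_{1}-\frac{32}{27}(N+2)}{(N+8)^{2}}.
\end{equation}
The anisotropy exponent is $\theta=\frac12+\frac18\eta_{L4}-\frac14\eta_{L2}$ to the same order. For $N=1$ these expressions read
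\begin{align}\label{num}
\eta_{L2}&=\tfrac{4}{243}\,\eL^{2}\,(1+0.844\,\eL),\qquad
\eta_{L4}=-\tfrac{8}{729}\,\eL^{2}\,(1-0.534\,\eL),\nonumber\\
\beta_{q}&=\tfrac12+\tfrac{16}{729}\,\eL^{2}\,(1-0.193\,\eL).
\end{align}

For $m=6$ and $d=7-\eL$, the exponents $\eta_{L2}$, $\eta_{L4}$ and $\theta$ follow from Eqs.~(\ref{main}) and (\ref{exps}) with
\begin{equation}
S_{2}=\frac43-4\ell_{1},\qquad S_{4}=-\frac{7}{54},\qquad
R=\frac{283N+1286-144(7N+32)\ell_{1}}{9(N+8)^{2}},
\end{equation}
and with the three-loop constants computed in Appendix B,
\begin{subequations}\label{m6}
\begin{align}
T_{2}={}&-\frac{16}{3}+\frac{320}{9}\ell_{1}+\frac{32}{9}\ell_{2}-\frac{221}{3}\ell_{1}^{2}
+\frac43(\ell_{1}\ell_{2}+\ell_{2}^{2}-L)\simeq0.1267,\\
T_{4}={}&-\frac{29}{27}-\frac{5927}{162}\ell_{1}+\frac{1760}{81}\ell_{2}+\frac{328}{9}\ell_{1}^{2}
+32(\ell_{1}\ell_{2}+\ell_{2}^{2})\nonumber\\
&+\frac{440}{9}L-\frac{74}{27}\pi^{2}\simeq0.0742.
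\end{align}
\end{subequations}
In both cases the $O(\eL^{2})$ terms agree with Ref.~\cite{SD}.

\section{Isotropic critical exponents}

Let $Z_{g}$ and $Z_{\tau}$ renormalize the coupling constant and $\tau_{0}$, and let ${\rm Res}$ denote the coefficient of $1/\eb$. The weights and $O(N)$ factors of the graphs are those of the ordinary $\phi^{4}$ theory \cite{KSF}. Graphs that factorize have no simple pole once their subdivergences are subtracted. The others give
\begin{subequations}\label{res}
\begin{align}
{\rm Res}\,(Z_{g}Z_{\phi}^{2})={}&\frac{N+8}{6}g-\frac{5N+22}{18}hg^{2}
+\Bigl[\frac{(N+2)(N+8)}{54}r_{1}+\frac{5N+22}{27}r_{5}\nonumber\\
&+\frac{3N^{2}+22N+56}{108}(2r_{2}+r_{4})+\frac{N^{2}+20N+60}{54}(r_{2}+4r_{3})\Bigr]g^{3},\\
{\rm Res}\,(Z_{\tau}Z_{\phi})={}&(N+2)\Bigl[\frac g6-\frac{h}{12}g^{2}
+\frac{(N+2)(2r_{1}+3r_{4})+(N+8)(r_{2}+4r_{3})}{108}g^{3}\Bigr].
\end{align}
\end{subequations}
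The constants are defined and computed in Appendix C. They are $h=-\frac16$ and
\begin{equation}\label{rs}
r_{1}=\frac{191}{2400},\quad r_{2}=-\frac{37}{108},\quad r_{3}=\frac{13}{54},\quad
r_{4}=-\frac{11}{108},\quad r_{5}=\frac65\,[6\zeta(3)-7].
\end{equation}

In minimal subtraction, $\beta(g)=-\eL g+2g^{2}\partial_{g}{\rm Res}\,Z_{g}$, and $\nu_{L4}^{-1}$ is the fixed-point value of $4-2g\,\partial_{g}{\rm Res}\,Z_{\tau}$. We take $Z_{\phi}$ from Sec.~III\,B and set $\bar g=(N+8)g/6$. Then
\begin{subequations}
\begin{align}
\kappa\partial_{\kappa}\bar g&=-\eL\bar g+2\bar g^{2}(1+b_{2}\bar g+b_{3}\bar g^{2}),\\
\nu_{L4}^{-1}&=4-2\,\frac{N+2}{N+8}\,\bar g^{*}\Bigl[1+\frac{7\,\bar g^{*}}{10(N+8)}+\frac{2663N+26047}{900(N+8)^{2}}\,\bar g^{*2}\Bigr],
\end{align}
\end{subequations}
with
\begin{subequations}
\begin{align}
b_{2}&=\frac{41N+202}{15(N+8)^{2}},\\
b_{3}&=\frac{311040(5N+22)\zeta(3)-9967N^{2}-1712070N-7621232}{1800(N+8)^{3}}.
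\end{align}
\end{subequations}
The fixed point is $\bar g^{*}=\eb-b_{2}\eb^{2}+(2b_{2}^{2}-b_{3})\eb^{3}$. Up to $O(\eL^{4})$ it gives
\begin{align}
\nu_{L4}^{-1}={}&4-\frac{N+2}{N+8}\eL+\frac{(N+2)(61N+236)}{60(N+8)^{3}}\eL^{2}
+\frac{N+2}{(N+8)^{5}}\Bigl[\frac{216}{5}(N+8)(5N+22)\zeta(3)\nonumber\\
&-\frac{15293N^{3}+1949124N^{2}+22668144N+64685248}{7200}\Bigr]\eL^{3},\label{nu}\\
\omega={}&\beta'(g^{*})=\eL+\frac{b_{2}}{2}\eL^{2}+\frac{b_{3}-b_{2}^{2}}{2}\eL^{3}.
\end{align}

The second-order terms agree with Ref.~\cite{DSiso}. The third order can be tested at large $N$, where $\nu_{L4}^{-1}=d-4+(\eta_{1}+\chi_{1})/N+O(N^{-2})$, with $\eta_{1}$ and $\chi_{1}$ given in Eq.~(3.1) of Ref.~\cite{GS}. Expanding that formula about $d=8$ gives
\begin{equation}
\eta_{1}+\chi_{1}=6\eL+\frac{61}{60}\eL^{2}-\frac{15293}{7200}\eL^{3}+O(\eL^{4}),
\end{equation}
in agreement with Eq.~(\ref{nu}).

\section{Discussion of the results and conclusions}

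We have obtained $\eta_{L2}$, $\eta_{L4}$, $\theta$ and $\beta_{q}$ one order beyond Ref.~\cite{SD}. The new information lies in the ratios $T_{a}/S_{a}$, for which the orthogonal approximation predicts $T_{2}/S_{2}=T_{4}/S_{4}=-\frac14$ at every $m$. The true ratio $T_{2}/S_{2}$ is $0.121$ at $m=2$ and $0.694$ at $m=6$, so even its sign is different. The corresponding values of $T_{4}/S_{4}$ are $-1.257$ and $-0.572$. Equation (\ref{num}) also shows that the third-order terms of $\eta_{L2}$ and $\eta_{L4}$ exceed the second-order ones at $\eL=2$. Two-loop estimates of these exponents for a three-dimensional biaxial system should therefore be treated with caution.

For the isotropic point with $N=1$, Eq.~(\ref{nu}) becomes
\begin{equation}
\nu_{L4}=\frac14+\frac{\eL}{48}+\frac{\eL^{2}}{2160}-0.000745\,\eL^{3}+O(\eL^{4}).
\end{equation}
At $d=7$, $6.5$ and $6$ the two-loop series gives $0.2713$, $0.2823$ and $0.2935$. The new term changes these values to $0.2706$, $0.2798$ and $0.2876$. They are then much closer to the functional renormalization group results $0.2706$, $0.2801$ and $0.2884$ of Ref.~\cite{KS}.

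Two tasks remain open. For other values of $m$, including the uniaxial case, Eq.~(\ref{T}) gives the $T_{a}$ as convergent integrals of the free propagator, but we have not evaluated them numerically. The anisotropic exponents $\nu_{L2}$ and $\nu_{L4}$ are still known only to $O(\eL^{2})$, although their ratio $\theta$ is now known to $O(\eL^{3})$. Their next terms require the three-loop vertex graphs with anisotropic propagators, among them the tetrahedron.

\appendix

\section{Feynman integrals for $m=2$}

We begin with formulas that also serve for $m=6$. To first order in $\delta$, the propagator is that of a $D$-dimensional field of mass $q^{2}+\delta/2$. For $\alpha=(3-D)/2>0$, the standard integral representation of the Bessel function $K$ gives, in the variables $(r,q)$,
\begin{equation}\label{lap}
G=\frac{|r|^{2-D}}{\Omega_{D}}\int_{0}^{1}\frac{d\mu(t)}{t^{m/2}}\,e^{-|r|(q^{2}+\delta/2)/t},\qquad
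d\mu=\frac{\sqrt\pi\;t^{1-\eL}(1-t^{2})^{\alpha-1}}{\Gamma(\alpha)\,\Gamma(D/2)}\,dt .
\end{equation}
All integrals along the competing axes are now Gaussian. With $t_{s}=t_{1}+t_{2}+t_{3}$ they yield
\begin{equation}\label{Sgen}
S_{a}(\eL)=\frac{\int d\mu(t_{1})\,d\mu(t_{2})\,d\mu(t_{3})\;t_{s}^{-m/2}P_{a}}
{\bigl[\int d\mu(t_{1})\,d\mu(t_{2})\,(t_{1}+t_{2})^{-m/2}\bigr]^{2}},
\end{equation}
\[
P_{1}=-\frac{1}{2t_{s}}\sum_{i}\frac1{t_{i}},\qquad P_{2}=\frac1{2D},\qquad P_{4}=-\frac{1}{2t_{s}^{2}}.
\]

For $m=2$ we have $\alpha=\eL/2$, and
\begin{equation}
\int f\,d\mu=f(1)\bigl\{1+\eL(1-\ln2+\Delta[f])\bigr\}+O(\eL^{2}),\quad
\Delta[f]=\int_{0}^{1}\frac{t\,dt}{1-t^{2}}\Bigl[\frac{f(t)}{f(1)}-1\Bigr].
\end{equation}
Setting all $t_{i}=1$ gives $S_{1}=-\frac23$, $S_{2}=\frac29$ and $S_{4}=-\frac2{27}$. At first order only one variable at a time differs from $1$, so we need
\begin{align}
\Delta\Bigl[\frac1{1+t}\Bigr]&=\ln2-\frac12, &
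\Delta\Bigl[\frac{2+1/t}{(2+t)^{2}}\Bigr]&=\frac12+\ell_{2}-\ell_{1},\nonumber\\
\Delta\Bigl[\frac1{2+t}\Bigr]&=\ell_{2}-\ell_{1}, &
\Delta\Bigl[\frac1{(2+t)^{3}}\Bigr]&=\frac{15}{4}+\ell_{2}-13\ell_{1}.
\end{align}
The denominator of Eq.~(\ref{Sgen}) and the normalization of $d\mu$ contribute $1-3\ln2$ to $S_{a}'/S_{a}$. The numerator contributes $3\Delta$, and the factor $1/D$ in $P_{2}$ adds $\frac13$. Since $\ln2=\ell_{1}+\ell_{2}$,
\begin{equation}\label{Sp2}
\frac{S_{1}'}{S_{1}}=\frac52-6\ell_{1},\qquad
\frac{S_{2}'}{S_{2}}=\frac43-6\ell_{1},\qquad
\frac{S_{4}'}{S_{4}}=\frac{49}{4}-42\ell_{1}.
\end{equation}

We turn to $\Psi$ at $\eL=0$, where $D=3$. The transform of $G^{2}(r,z)$ with respect to $z$ is $Fe^{-|r|(q^{2}/2+\delta)}/(4\pi|r|^{3})$. The exponential in the product of two bubbles thus depends on $y$ only through $s=|y|+|e-y|$. Let $S_{a}k_{a}(s)$ be the moment (\ref{mom}) of the function whose transform is $Fe^{-s(q^{2}/2+\delta)}/(4\pi)$. One Gaussian integration gives
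\begin{equation}
k_{1}=\frac{3s(1+2s)}{(s+2)^{2}},\qquad k_{2}=\frac{3}{s+2},\qquad k_{4}=\frac{27s^{2}}{(s+2)^{3}}.
\end{equation}
With $\xi=|y|-|e-y|$, the measure is $d^{3}y=\frac{\pi}{4}(s^{2}-\xi^{2})\,ds\,d\xi$. After an integration by parts,
\begin{equation}
\frac{[\Psi]_{a}}{S_{a}}=\int_{1}^{\infty}ds\int_{-1}^{1}\frac{4\,d\xi}{(s^{2}-\xi^{2})^{2}}\,[k_{a}(s)-1]
=\int_{1}^{\infty}ds\,V(s)\,k_{a}'(s),
\end{equation}
where $V(s)=(1+s^{-2})\ln\frac{s+1}{s-1}-\frac2s$. Partial fractions give
\begin{equation}
\int_{1}^{\infty}\frac{V\,ds}{s+c}=\Bigl(1+\frac1{c^{2}}\Bigr)\Bigl[\frac{\pi^{2}}{6}-\Li\Bigl(\frac{c-1}{c+1}\Bigr)\Bigr]
-\frac{\pi^{2}}{4c^{2}}-\frac2c\ln\frac{1+c}{2}.
\end{equation}
Its derivatives at $c=2$ determine $V_{j}=\int_{1}^{\infty}V(s+2)^{-j}ds$:
\begin{equation}
V_{2}=\frac{1+\ell_{2}}{3}-\frac X4,\qquad
V_{3}=\frac{3+17\ell_{2}}{36}-\frac{3X}{16},\qquad
V_{4}=\frac{83\ell_{2}-7}{162}-\frac X8 .
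\end{equation}
Consequently,
\begin{subequations}
\begin{align}
[\Psi]_{1}/S_{1}&=21V_{2}-36V_{3}=\tfrac32X-10\ell_{2}+4,\\
{}[\Psi]_{2}/S_{2}&=-3V_{2}=\tfrac34X-\ell_{2}-1,\\
{}[\Psi]_{4}/S_{4}&=27(8V_{3}-V_{2}-12V_{4})=\tfrac{27}{4}X-73\ell_{2}+23 .
\end{align}
\end{subequations}
Subtracting these from Eq.~(\ref{Sp2}) gives the ratios $T_{a}/S_{a}$ that appear in Eq.~(\ref{m2}).

\section{Feynman integrals for $m=6$}

After the reductions described below, each integrand is a sum of rational functions multiplied by at most one logarithm, and is integrated by partial fractions. The resulting dilogarithms reduce to $L$ by the inversion formula, the known values at $\pm1$ and $\frac12$, and
\begin{equation}
\Li(-\tfrac12)=-L-\tfrac12\ell_{2}^{2},\qquad
\Li(\tfrac14)=\frac{\pi^{2}}{6}-\ln^{2}2+2\,\Li(-\tfrac12).
\end{equation}

For $m=6$ the measure is $d\mu=t\,dt\,\{1+\eL[E(t)-\ln2]\}+O(\eL^{2})$, where $E=\frac12\ln(1-t^{2})-\ln t$. We shall use
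\begin{equation}\label{Ec}
\int_{0}^{1}\frac{E\,dt}{(t+c)^{2}}=\frac{\ln2-c^{-1}\ln(1+1/c)}{c^{2}-1},
\end{equation}
whose limit at $c=1$ is $\frac14+\frac12\ln2$. At $\eL=0$, integrate over all variables but one in Eq.~(\ref{Sgen}). The bracket in the denominator becomes $\frac12\int_{0}^{1}dt\,(1+t)^{-2}=\frac14$, and $S_{a}=\int_{0}^{1}w_{a}\,dt$ with
\begin{equation}
w_{2}=\frac{4t}{t+2}+4t^{2}\ln\frac{t(t+2)}{(t+1)^{2}},\qquad
w_{4}=-\frac23\Bigl[\frac1{(t+1)^{2}}-\frac1{(t+2)^{2}}-\frac2{(t+2)^{3}}\Bigr].
\end{equation}
The first-order variation is therefore
\begin{equation}
S_{a}'=-(2+3\ln2)S_{a}+\delta_{a,2}\,S_{2}+3\int_{0}^{1}E\,w_{a}\,dt .
\end{equation}
For $a=4$ the last integral follows from Eq.~(\ref{Ec}) and its derivative. For $a=2$ we integrate by parts, using the primitive $W=\frac43\bigl[t+2\ln\frac{2+t}{2+2t}+t^{3}\ln\frac{t(t+2)}{(t+1)^{2}}\bigr]$ of $w_{2}$:
\begin{align}
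\int_{0}^{1}E\,w_{2}\,dt&=\int_{0}^{1}dt\,\Bigl[\frac{W(t)}{t}+\frac{t\,[W(t)-W(1)]}{1-t^{2}}\Bigr]\nonumber\\
&=\frac43\Bigl[4\ell_{1}+\ell_{2}-\frac74\ell_{1}^{2}-2\ell_{1}\ell_{2}+\ell_{2}^{2}+L-\frac{\pi^{2}}{6}\Bigr].
\end{align}
The results are
\begin{equation}\label{Sp6}
S_{2}'=-\frac43+16\ell_{1}+5\ell_{1}^{2}+4(\ell_{1}\ell_{2}+\ell_{2}^{2}+L)-\frac{2\pi^{2}}{3},\qquad
S_{4}'=-\frac{8}{27}+\frac{17}{18}\ell_{1}.
\end{equation}

Next consider $\Psi$ at $\eL=0$, where $D=1$. By Eq.~(\ref{lap}), the transform of $G^{2}$ with respect to $z$ is $\frac{F}{2|r|}\int d\Lambda(v)\,e^{-v|r|q^{2}}$. Here $\Lambda$ is the distribution function of $v=1/(t_{1}+t_{2})$ for the weight $4t_{1}t_{2}(t_{1}+t_{2})^{-3}$. It vanishes for $v<\frac12$, and
\begin{equation}
\Lambda(v)=\frac{(2v-1)^{2}(2-v)}{3v}\quad(\tfrac12\le v\le1),\qquad
\Lambda(v)=1-\frac{2}{3v}\quad(v\ge1).
\end{equation}
The moments (\ref{mom}) of the function whose transform is $\frac F2e^{-sq^{2}}$ are
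\begin{equation}
K_{2}(s)=\frac1{(1+s)^{2}},\qquad K_{4}(s)=-\frac16+\frac{2}{3(1+s)^{3}}-\frac1{2(1+s)^{4}} .
\end{equation}
In Eq.~(\ref{Psi}) we insert
\[
\frac{1}{|y|\,|1-y|}=\frac{{\rm sgn}(1-y)}{|y|}+\frac{{\rm sgn}\,y}{|1-y|}
\]
and use the symmetry $y\leftrightarrow1-y$. This gives
\begin{equation}
[\Psi]_{a}=\int d\Lambda(v)\,d\Lambda(v')\lim_{Y\to\infty}\int_{-Y}^{Y}dy\,\frac{{\rm sgn}(1-y)}{|y|}
\bigl[K_{a}(v|y|+v'|1-y|)-K_{a}(v')\bigr].
\end{equation}
Integrate by parts on $0<y<1$, $y<0$ and $y>1$, taking the argument $s$ of $K_{a}$ as the variable. The terms in $\ln Y$ cancel, and the $y$ integral becomes
\[
-\int_{v'}^{v}ds\,K_{a}'\ln\frac{s-v'}{v-v'}-\int_{v'}^{\infty}ds\,K_{a}'\ln\frac{s-v'}{v+v'}
+\int_{v}^{\infty}ds\,K_{a}'\ln\frac{s+v'}{v+v'} .
\]
The terms in $\ln|v\pm v'|$ are antisymmetric in $v$ and $v'$, and drop out of the average. We are left with
\begin{equation}\label{U}
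-[\Psi]_{a}=-\int_{1/2}^{\infty}ds\,K_{a}'(s)\Bigl[\Lambda(s)f(-s)+\Lambda(s)f(s)-2\int_{v<s}d\Lambda(v)\ln(s-v)\Bigr],
\end{equation}
where $-K_{2}'=2(1+s)^{-3}$, $-K_{4}'=2s(1+s)^{-5}$ and
\begin{align}
f(s)&=\int d\Lambda(v)\ln|v+s|\nonumber\\
&=\frac{4(s+1)^{3}\ln|s+1|-(2s+1)^{2}(s+2)\ln|s+\frac12|-2\ln2}{3s}-\frac32-\frac{2s}{3}.
\end{align}
We call the three terms of Eq.~(\ref{U}) $U_{a}^{(1)}$, $U_{a}^{(2)}$ and $U_{a}^{(3)}$.

For the first term, note that the analytic function $\int d\Lambda(v)\ln(v-s)$ equals $f(-s)-i\pi\Lambda(s)$ just above its cut. Cauchy's formula applied to its square gives
\begin{equation}
\int_{1/2}^{\infty}\frac{\Lambda(s)f(-s)}{(s+c)^{j+1}}\,ds=-\frac{(-\partial_{c})^{j}f^{2}(c)}{2\,j!},\qquad j\ge1 .
\end{equation}
We need $f(1)=10\ell_{1}+\ell_{2}-\frac{13}{6}$ and the derivatives $f^{(j)}(1)=(-1)^{j-1}(j-1)!\,M_{j}$, where
\[
M_{1}=6\ell_{1}-\tfrac43,\qquad M_{2}=2M_{3}=\tfrac43-4\ell_{1},\qquad M_{4}=\tfrac{22}{27}-\tfrac83\ell_{1}.
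\]
Then
\begin{subequations}
\begin{align}
U_{2}^{(1)}&=f(1)M_{2}-M_{1}^{2}\simeq0.04946,\\
U_{4}^{(1)}&=\tfrac1{27}f(1)-\tfrac23M_{1}M_{2}+\tfrac14M_{2}^{2}\simeq0.00184 .
\end{align}
\end{subequations}

The second term is integrated directly on $(\frac12,1)$ and $(1,\infty)$:
\begin{subequations}
\begin{align}
U_{2}^{(2)}&=\tfrac23-\tfrac{106}{9}\ell_{1}+\tfrac{44}{9}\ell_{2}-8\ell_{1}^{2}-\tfrac{28}{3}\ell_{1}\ell_{2}
-\tfrac{16}{3}\ell_{2}^{2}-8L+\tfrac23\pi^{2}\simeq0.28313,\\
U_{4}^{(2)}&=\tfrac29\bigl[-\tfrac{389}{36}-\tfrac{1067}{9}\ell_{1}+\tfrac{1763}{18}\ell_{2}+74\ell_{1}^{2}
+144(\ell_{1}\ell_{2}+\ell_{2}^{2})\nonumber\\
&\qquad\quad+220L-\tfrac{37}{3}\pi^{2}\bigr]\simeq0.05290 .
\end{align}
\end{subequations}

In the third term we integrate over $s$ first. With $H_{j}$ the harmonic numbers,
\[
\int_{v}^{\infty}\frac{\ln(s-v)}{(1+s)^{j+1}}\,ds=\frac{\ln(1+v)-H_{j-1}}{j\,(1+v)^{j}} .
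\]
The remaining integral over $v$ gives
\begin{subequations}
\begin{align}
U_{2}^{(3)}&=\tfrac43\bigl[-5\ell_{1}-2\ell_{2}+4\ell_{1}^{2}+8\ell_{1}\ell_{2}+2\ell_{2}^{2}+2L\bigr]\simeq0.10146,\\
U_{4}^{(3)}&=\tfrac{2}{27}(1-\ell_{2})\simeq0.04404 .
\end{align}
\end{subequations}
Adding the three terms to Eq.~(\ref{Sp6}) yields Eq.~(\ref{m6}).

\section{Isotropic integrals at three loops}

We take $G(k)=k^{-2n}$ and $d=4n-2\eb$. The Lifshitz point is $n=2$, and $n=1$ serves as a check. Every inner loop follows from
\begin{equation}
\int\frac{d^{d}l}{\pi^{d/2}}\frac{1}{l^{2\alpha}(l+k)^{2\beta}}=A(\alpha)A(\beta)A(d-\alpha-\beta)\,k^{d-2\alpha-2\beta},
\qquad A(\alpha)=\frac{\Gamma(\frac d2-\alpha)}{\Gamma(\alpha)}.
\end{equation}
The loop measure is normalized so that the bubble is exactly $B(k)=k^{-2\eb}/\eb$. The counterterm of a logarithmically divergent graph does not depend on the infrared regulator \cite{Vl}. We may thus set the external momenta to zero and restrict the last integration to $|k|>1$, where $\int k^{-4n-2j\eb}=\mathcal{N}/[(j+1)\eb]$. Define
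\[
h=H_{2n-1}-2H_{n-1},\qquad s_{1}=\sum_{j=1}^{n-1}j^{-2},\qquad s_{2}=\sum_{j=1}^{2n-1}j^{-2}.
\]
We need $\mathcal{N}$ and two other ratios of gamma functions, through $O(\eb^{2})$:
\begin{subequations}
\begin{align}
\mathcal{N}&=\frac{\Gamma^{2}(n)\Gamma(2n-2\eb)}{\Gamma(2n-\eb)\Gamma^{2}(n-\eb)\Gamma(1+\eb)},
&\ln\mathcal{N}&=-h\eb+(s_{1}-\tfrac32s_{2})\eb^{2},\\
\rho&=\frac{\Gamma(n)\Gamma(n-2\eb)\Gamma(1+2\eb)\Gamma(2n-2\eb)}{\Gamma(n-\eb)\Gamma(n+\eb)\Gamma(1+\eb)\Gamma(2n-3\eb)},
&\ln\rho&=h\eb+(\tfrac52s_{2}-s_{1})\eb^{2},\\
C&=\frac{\Gamma(1-\eb)\Gamma(2n-\eb)\Gamma^{2}(n)}{\Gamma(2n)\Gamma^{2}(n-\eb)},
&\ln C&=-h\eb+(s_{1}-\tfrac12s_{2})\eb^{2}.
\end{align}
\end{subequations}
The subtracted two-loop vertex graph $\int G^{2}(B-1/\eb)$ has the pole part $\mathcal{K}=-1/(2\eb^{2})+h/(2\eb)$. The numbers $r_{1},\dots,r_{5}$ are the simple-pole coefficients of the following five graphs, after subtraction of their subdivergences.

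(1) The graph $\int G^{3}(k)I_{3}(k)$ contains $I_{3}=\Sigma_{0}[1/\eb+\Sigma_{1}+O(\eb)]\,k^{2n-4\eb}$, where
\[
\Sigma_{0}=\frac{(-1)^{n}\Gamma^{2}(2n)}{2\,n!\,\Gamma(3n)},\qquad
\Sigma_{1}=H_{n-1}+2H_{n}-4H_{2n-1}+3H_{3n-1}.
\]
Its subtracted value is $\mathcal{N}\Sigma_{0}[\frac13(1+\Sigma_{1}\eb)-1]/\eb^{2}$. Thus $r_{1}=\frac13\Sigma_{0}(\Sigma_{1}+2h)$.

(2) The graph $\int G^{2}B^{2}$ becomes $\int G^{2}(B-1/\eb)^{2}=\mathcal{N}/(3\eb^{3})$. Thus $r_{2}=\frac16(h^{2}+2s_{1}-3s_{2})$.

(3) In $\iint G^{2}(k)G(k+l)G(l)B(l)$, the subtracted $l$ integral is $\rho k^{-4\eb}/(2\eb^{2})-k^{-2\eb}/\eb^{2}-\mathcal{K}$. The last integration gives $\mathcal{N}(\rho-3h\eb)/(6\eb^{3})$. Thus $r_{3}=\frac16(3h^{2}+s_{2})$.

(4) The graph $\iint G^{2}(k)G^{2}(l)B(k+l)$ equals $\int d^{d}x\,G^{2}(x)Q^{2}(x)$, where $Q$ is the Fourier transform of the regulated $G^{2}(k)$. Choose the infrared cutoff so that $Q(0)=1/\eb$, and the variable $v\propto|x|^{2\eb}$ so that $d^{d}x\,G^{2}(x)=dv/\eb$. Then $Q=(1-Cv)/\eb+O(x^{2})$, and the region $v<1$ gives $(1-C+\frac13C^{2})/\eb^{3}$ plus finite terms. We subtract $1/\eb^{3}$ for the bubble and $2\mathcal{K}/\eb$ for the two overlapping two-loop subgraphs. This leaves $(1-C+\frac13C^{2}-h\eb)/\eb^{3}$, so $r_{4}=\frac16(h^{2}-2s_{1}+s_{2})$.

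(5) The tetrahedron has no subdivergence. For $n=2$,
\[
3r_{5}=\Gamma^{2}(4)\int\frac{d^{8}k\,d^{8}l}{\pi^{8}}\,\bigl[k^{2}l^{2}(k-e)^{2}(l-e)^{2}(k-l)^{2}\bigr]^{-2},
\]
where $e$ is a unit vector. We use logarithmic radial variables and Gegenbauer polynomials \cite{CKT}:
\[
\frac{1}{(2\cosh t-2c)^{2}}=\sum_{j\ge3}C_{j-3}^{3}(c)\int\frac{d\nu}{2\pi}\,e^{i\nu t}f_{j},\qquad
f_{j}=\frac{16j}{[\nu^{2}+(j-1)^{2}][\nu^{2}+(j+1)^{2}]}.
\]
Orthogonality, together with $C_{j-3}^{3}(1)=j(j^{2}-1)(j^{2}-4)/120$, gives
\begin{align}
3r_{5}&=4\sum_{j\ge3}\frac{9}{j^{2}}\,C_{j-3}^{3}(1)\int\frac{d\nu}{2\pi}f_{j}^{3}\nonumber\\
&=\frac{36}{5}\sum_{j\ge3}\frac{(j^{2}-4)(21j^{4}-6j^{2}+1)}{j^{3}(j^{2}-1)^{4}}=\frac{18}{5}\,[6\zeta(3)-7].
\end{align}
Up to normalization, this constant already appears in Ref.~\cite{FT}.

For $n=2$ we have $h=-\frac16$, $s_{1}=1$, $s_{2}=\frac{49}{36}$, $\Sigma_{0}=\frac3{40}$ and $\Sigma_{1}=\frac{211}{60}$, which yields Eq.~(\ref{rs}). For $n=1$ the same formulas give $h=1$ and $(r_{1},\dots,r_{4})=(-\frac38,-\frac13,\frac23,\frac13)$. Together with the four-dimensional values $r_{5}=2\zeta(3)$, $S=\frac12$ and $T=-\frac14$, Eq.~(\ref{res}) then reproduces the known three-loop functions of the ordinary $\phi^{4}$ theory \cite{KSF}.

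\end{document}
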